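# Absolute Instability of Vector Defects in the Vector Complex Ginzburg-Landau Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vector defects of the vector complex Ginzburg-Landau equation are destroyed when the coupling between the two polarizations grows. For the domain instability, only convective limits have been available. We determine the absolute limit exactly, for all dispersion coefficients in the Benjamin-Feir stable range. Above this limit, localized perturbations of both argument and director defects grow at fixed positions. Below it, the polarization instabilities of an argument defect that are not swept away reduce to finitely many modes. Contrary to an earlier suggestion, the far field of a director defect is never the more stable of the two. The argument also proves the saddle-point criterion long used for the scalar equation.

## 1. Introduction

Spiral defects organize the dynamics of two-dimensional oscillatory media. Each emits a wave that carries perturbations outwards, so a defect can persist even when its wave is unstable. The relevant question is whether a disturbance grows at a fixed place, that is, whether the instability is absolute or only convective.

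The vector complex Ginzburg-Landau (VCGL) equation describes such media when the field has a polarization [3,4]. It has vector defects of two types, argument and director. Hoyuelos, Hernández-García, Colet and San Miguel [1,2] found numerically that increasing the coupling $\gamma$ destroys them, either through an instability of the surrounding domain or by splitting of the core. For the domain instability they derived two long-wave convective limits, one for each type. They left the absolute limit uncomputed, and suggested that argument defects reach it first. Aranson and Pismen [5] analyzed the core at small $|\gamma|$.

For the scalar equation, the absolute limit has been computed numerically from a saddle point of the dispersion relation [6–8]. Such a condition is not automatically sharp. The saddle must be pinched and dominant, and even then it can happen that no exponential weight removes the unstable continuous spectrum [9,10]. The general theory of weighted spectra of spirals is due to Sandstede and Scheel [11]. We know of no proof that these difficulties are absent for Ginzburg-Landau waves, and of no absolute limit for vector defects.

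This paper supplies both. Sections 2 and 3 introduce the defects and their perturbations. Section 4 gives the threshold and its consequences, and Section 5 concludes. The Appendix analyzes the dispersion relation.

## 2. The vector complex Ginzburg-Landau equation

The circular components of the field obey

$$
\partial_tA_\pm=A_\pm+(1+i\alpha)\nabla^2A_\pm-(1+i\beta)(|A_\pm|^2+\gamma|A_\mp|^2)A_\pm. \tag{1}
$$

We take $|\gamma|<1$, $1+\alpha\beta>0$ and $\alpha\ne\beta$. By complex conjugation we may assume $\beta>\alpha$.

A *spiral* is a smooth solution $F(r)e^{i\theta-i\omega t}$ of the scalar equation ($\gamma=0$) such that

$$
F'/F\to-ik,\qquad |F|^2\to1-k^2\quad(r\to\infty),\qquad 0<k<1. \tag{2}
$$

Here $k$ is Hagan's selected wavenumber [12]. Spirals are known rigorously for small $(\beta-\alpha)/(1+\alpha\beta)$ [13], and numerically beyond that range. Our results hold for any spiral and use only (2).

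## 3. Vector defects and their perturbations

Put $U_\pm=F(r)e^{in_\pm\theta}$ with $|n_\pm|=1$. Then $A_\pm=(1+\gamma)^{-1/2}e^{-i\omega t}U_\pm$ solves (1). It is an *argument* defect if $n_+=n_-$ and a *director* defect if $n_+=-n_-$. Replacing $U_\pm$ by $U_\pm+w_\pm$ and linearizing gives

$$
\partial_tw_\pm=(1+i\omega)w_\pm+(1+i\alpha)\nabla^2w_\pm-(1+i\beta)\Big[|F|^2w_\pm+\frac{2U_\pm}{1+\gamma}\operatorname{Re}(\bar U_\pm w_\pm+\gamma\bar U_\mp w_\mp)\Big]. \tag{3}
$$

We regard (3) as a real system $\partial_tw=Lw$, and complexify it when discussing spectra. Far from the core, the substitution $w_\pm=U_\pm u_\pm$ gives

$$
\partial_tu_\pm=(1+i\alpha)\Big(\nabla^2+2\frac{F'}F\partial_r+\frac{2in_\pm}{r^2}\partial_\theta\Big)u_\pm-\frac{2(1+i\beta)|F|^2}{1+\gamma}\operatorname{Re}(u_\pm+\gamma u_\mp). \tag{4}
$$

For an argument defect, $w_++w_-$ and the *polarization perturbation* $w_+-w_-$ decouple exactly. For a director defect, $u_++u_-$ and $u_+-u_-$ are coupled by the term $r^{-2}\partial_\theta$, which vanishes at infinity.

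In the limit $r\to\infty$, consider modes $\exp(k^2\Lambda t+kzr)$ with transverse wavenumber $k\ell$. With $q=z^2-\ell^2$, the real and imaginary parts of $u_+-u_-$ evolve with the matrix

$$
\begin{pmatrix}q+2\alpha z-2G&2z-\alpha q\\ \alpha q-2z-2\beta G&q+2\alpha z\end{pmatrix},
\qquad G=\frac{1-\gamma}{1+\gamma}\,G_0,\qquad G_0=\frac{1-k^2}{k^2}.
$$

The sum $u_++u_-$ has the same matrix with $G_0$ in place of $G$. For $\ell=0$ the eigenvalues are

$$
\Lambda_\pm(z)=z^2+2\alpha z-G\pm\sqrt{(1+\beta^2)G^2-h^2},\qquad h=\beta G+2z-\alpha z^2. \tag{5}
$$

This is the dispersion relation of [4], written so that $\gamma$ and $k$ enter only through $G$. In these variables, the convective limit found in [1] for argument defects is $G=2(1+\beta^2)/(1+\alpha\beta)$.

## 4. Defect dynamics

### 4.1 The emitted wave

Define

$$
M(x,G)=\max_{y\in\mathbb R,\ \pm}\operatorname{Re}\Lambda_\pm(x+iy),\qquad \sigma(G)=\min_{x\in\mathbb R}M(x,G).
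$$

Thus $k^2M$ is the far-field growth rate in the weight $e^{-kxr}$, and $k^2\sigma$ is the rate in the best weight.

**Theorem 1.** *Transverse wavenumbers do not increase $M$. There is a unique number $G_a(\alpha,\beta)>1$ such that*

$$
\sigma>0\ \text{ for }G<G_a,\qquad \sigma(G_a)=0,\qquad \sigma<0\ \text{ for }G>G_a.
$$

*For $G\le G_a$ the minimizing $x_*$ is unique. On the line $\operatorname{Re}z=x_*$, the maximum is attained only at two non-real points $z_*,\bar z_*$. There $\Lambda'=0$ and $\operatorname{Re}\Lambda''>0$. The saddle $z_*$ is the continuation of $z=i$ from $G=0$.*

The proof is in the Appendix. Explicitly, $G_a$ is found by following the root $z=i$ of

$$
h^2(1+z^2)=\frac{1+\beta^2}{1+\alpha^2}\,G^2(z+\alpha)^2 \tag{6}
$$

from $G=0$ until the real part of

$$
\Lambda_*=z^2+2\alpha z-G+\frac{h(1-\alpha z)}{z+\alpha} \tag{7}
$$

vanishes. Section A.3 also gives the threshold surface in closed parametric form.

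### 4.2 Domain instability

The condition $G=G_a$ defines the coupling

$$
\boxed{\ \gamma_a=\frac{1-k^2-G_ak^2}{1-k^2+G_ak^2}\ } \tag{8}
$$

Since $G_a>1$, we always have $\gamma_a<1-2k^2$. Let $L^2_x$ be the space with norm $\|e^{-kxr}w\|_{L^2(\mathbb R^2)}$.

**Theorem 2.**

**(i)** *Let $\gamma>\gamma_a$, and let the defect be of either type. For every annulus $I$ centered on the core, (3) has a solution with smooth initial data supported in $I$ such that*

$$
\limsup_{t\to\infty}t^{-1}\log\|w(t)\|_{L^2(I)}\ge k^2\sigma(G)>0.
$$

**(ii)** *For both types, the largest real part of the essential spectrum of $L$ in $L^2_x$ is*

$$
k^2\max\{M(x,G),M(x,G_0)\}.
$$

*If this number is negative, solutions decay exponentially in $L^2_x$ apart from finitely many modes.*

**(iii)** *Let $\gamma<\gamma_a$. In a suitable $L^2_x$, polarization perturbations of an argument defect decay exponentially apart from finitely many modes. The remaining perturbations are those of the scalar spiral and do not depend on $\gamma$. If $\gamma_a>0$, they have the same property in a suitable weight.*

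*Proof of (ii) and (iii).* Conjugate $L$ with a smooth weight equal to $e^{-kxr}$ for large $r$. On a disc of fixed radius whose center recedes to infinity, the coefficients of (4) converge uniformly to constants. The limiting symbol consists of the two matrices of Section 3 with $\operatorname{Re}z=x$.

Suppose $\operatorname{Re}\lambda$ exceeds the stated value. By Theorem 1, the limiting symbol minus $\lambda$ is invertible for all $y,\ell$, with inverse $O((1+y^2+\ell^2)^{-1})$. Patch these estimates with a partition of unity on a large scale $\varrho$. The commutators are $O(1/\varrho)$ and can be absorbed. For large $r_0$ this gives

$$
\|w\|_{H^2}\le C\big(\|(L-\lambda)w\|_{L^2}+\|w\|_{L^2(r<r_0)}\big).
$$

Hence $L-\lambda$ is semi-Fredholm throughout this half-plane. It is invertible for large real $\lambda$, so the spectrum in the half-plane consists of isolated eigenvalues of finite multiplicity. Conversely, broad wave packets placed far from the core show that every eigenvalue of the limiting symbol belongs to the essential spectrum.

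The operator $L$ generates an analytic semigroup. If the stated value is negative, only finitely many eigenvalues satisfy $\operatorname{Re}\lambda\ge0$, and the semigroup decays exponentially on the complementary spectral subspace. This proves (ii).

For (iii), apply the same argument to each of the two decoupled equations. Here $\gamma<\gamma_a$ means $G>G_a$, and $\gamma_a>0$ means $G_0>G_a$. ∎

*Proof of (i).* Take $w_\pm=\pm e^{in_\pm\theta}f(r,t)$. Then (3) reduces to one radial equation for $f$, the same for both types. Outside the support of the data, its Laplace transform solves a first-order system of dimension four in $r$. In the variable $f/F$, the coefficient matrix converges as $r\to\infty$. The limit has eigenvalues $kz_j$, where $z_1,\dots,z_4$ solve $k^2\Lambda_\pm(z)=\lambda$ and are ordered by increasing real part.

We use two classical facts about asymptotically constant systems [14]:

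- The exponential growth rates of solutions are the real parts of the limiting eigenvalues, with multiplicities.
- The subspace of solutions with rates below a gap depends analytically on parameters.

For $\operatorname{Re}\lambda>k^2\sigma$, no root lies on $\operatorname{Re}z=x_*$. Two roots lie on each side, as is seen for $\lambda\to+\infty$. Let $\mathcal E(\lambda)$ be the analytic plane of solutions associated with $z_1,z_2$.

Choose two complex initial data, supported in the inner half of $I$, whose transforms span $\mathcal E(\lambda_0)$ beyond their support at one large real $\lambda_0$. To construct them, cut off a basis of $\mathcal E(\lambda_0)$ inside that half and apply $\lambda_0-L$.

Suppose both solutions are $O(e^{\sigma't})$ in $L^2(I)$ for some $\sigma'<k^2\sigma$. Their transforms are then analytic for $\operatorname{Re}\lambda>\sigma'$. They solve the homogeneous system on the outer half of $I$, and we extend them to all larger $r$. Their exterior product $\Omega(r,\lambda)$ is analytic in $\lambda$ and not identically zero. By analytic continuation, both transforms lie in $\mathcal E(\lambda)$ for $\operatorname{Re}\lambda>k^2\sigma$.

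Put $\lambda=k^2(\Lambda_*-\zeta^2)$, with $\zeta$ in a small half-disc $\operatorname{Re}\zeta\ge0$. The functions

$$
v_r(\zeta)=(kr)^{-1}\log|\Omega(r,\lambda)|
$$

are subharmonic, and bounded above uniformly for large $r$.

Let $\phi(\zeta)=\operatorname{Re}(z_1+z_2)$. At $\zeta=0$, the only root on the line $\operatorname{Re}z=x_*$ is the double root $z_*$, together with $\bar z_*$ if $\Lambda_*$ is real. It splits as

$$
z_*\pm\zeta\sqrt{-2/\Lambda''}+O(\zeta^2).
$$

For imaginary $\zeta$ one root moves to each side of the line, because $\operatorname{Re}\Lambda''>0$. Any remaining roots therefore lie one on each side and are simple. Hence, for some $C_1,C_2>0$,

$$
\phi(\zeta)\ge\phi(0)-C_1|\zeta|\ \text{ everywhere},\qquad
\phi(\zeta)\le\phi(0)-C_2|\zeta|\ \text{ for imaginary }\zeta.
$$

For imaginary $\zeta\ne0$ we have $\limsup v_r\le\phi$. Wherever $\Omega\ne0$ we have $\liminf v_r\ge\phi$, since $\phi$ gives the smallest rate of the exterior-square system.

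Take a small real $\zeta_0>0$ with $\Omega\ne0$. Seen from $\zeta_0$, the semicircle has harmonic measure $O(\zeta_0)$. The density on the diameter is $\zeta_0/[\pi(\zeta_0^2+|\zeta|^2)]+O(\zeta_0)$. The Poisson inequality and Fatou's lemma give

$$
\phi(0)-C_1\zeta_0\le\phi(0)-\frac{2C_2}{\pi}\zeta_0\log\frac1{\zeta_0}+O(\zeta_0).
$$

This is false as $\zeta_0\to0$. One of the two solutions therefore has the stated growth, and so does its real or imaginary part. ∎

At $\gamma=0$, the same proofs apply to the scalar spiral. They show that its emitted wave becomes absolutely unstable exactly at $k^2=1/(1+G_a)$, which is the limit computed in [6].

### 4.3 Argument and director defects

Theorem 2(ii) with $x=0$ shows that both types have the same convective limit on the plane. The separate limit assigned to director defects in [1] comes from holding the difference of the two local wave vectors fixed. That difference actually decays like $1/r$.

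By Theorem 2(i), a director defect is absolutely unstable as soon as the far field of an argument defect is. The longer survival of director defects in the simulations of [1] is therefore not a property of the asymptotic wave. It must involve the finite domain, discrete modes or nonlinear effects.

Below $\gamma_a$, Theorem 2(ii) requires a single weight that works for both $G$ and $G_0$ in the director case. We do not claim that one always exists. Its existence can be decided with the quartic (A1).

As an example, take $\alpha=0.2$ and $\beta=2$, the values used in [1]. Evaluating (6)–(7) by hand gives

$$
G_a\approx2.585,\qquad z_*\approx0.55+1.01i,
$$

whereas the convective limit is $G=50/7\approx7.14$.

Now set $x=0.55$, $\sigma=0$, $Y=y^2$ and $G=2.6+g$ in (A1). To the digits shown,

$$
\begin{aligned}
1.04P={}&40.77-69.07Y+20.50Y^2+7.68Y^3+1.04Y^4\\
&+g\,(52.7-20.7Y+23.5Y^2+4.9Y^3)+g^2p_2(Y)+g^3p_3(Y),
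\end{aligned}
$$

where $p_2,p_3$ have positive coefficients. For $Y\ge0$ the first line is convex, with minimum about $0.9$, and the coefficient of $g$ is positive. This one weight therefore works for every $G\ge2.6$. Provided $G_0\ge2.6$, the far-field thresholds of the two types differ by at most about $0.003$ in $\gamma$.

Reference [1] does not tabulate $k$. Its reported amplitude $0.85$ at $\gamma=0.1$ suggests $k\approx0.45$, or somewhat less because the amplitude is measured at finite $r$. The two criteria give:

| $k$ | Convective limit | $\gamma_a$ |
|---|---|---|
| 0.40 | −0.15 | 0.34 |
| 0.42 | −0.21 | 0.29 |
| 0.45 | −0.29 | 0.21 |

The instabilities observed in [1] occur at $\gamma\simeq0.30$–$0.35$. The absolute limit is of this size, while the convective limit has the wrong sign.

### 4.4 Core instability

For $\gamma<\gamma_a$, any polarization instability of an argument defect that is not swept away comes from the finitely many modes of Theorem 2(iii). We do not locate these modes, so the core-splitting threshold remains open. Discrete modes can also emerge near a branch point before that point crosses the imaginary axis [15]. Thus $\gamma_a$ is the exact far-field threshold of an argument defect, and an upper bound for the first absolute instability of either type.

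## 5. Conclusions

Equation (8) replaces the convective estimates of [1] by the absolute limit of the domain instability, for all $\alpha\neq\beta$ with $1+\alpha\beta>0$. The limit is unique, is set by one conjugate pair of saddles, and is sharp in exponentially weighted norms. No vector defect is linearly stable beyond it, and it always lies below $1-2k^2$. These results concern linear perturbations on the infinite plane. Finite domains and the core eigenvalues require further work.

## Appendix

We prove Theorem 1.

### A.1 Reduction to a quartic

Put $\rho=\sqrt{1+\alpha^2}$, $\chi=(1+i\beta)/(1+i\alpha)$ and $\Gamma=|\chi|G$. Both $\operatorname{Re}\chi$ and $\operatorname{Im}\chi$ are positive. For a real level $\sigma$ and $z=x+iy$, define

$$
G_r+iG_i=\chi G+\frac{\sigma}{1+i\alpha},\qquad X=1-\alpha x,\qquad \eta=G_i+2x,
$$

$$
\tau_0=\sigma+G-x^2-2\alpha x=G_r-x^2-\alpha\eta,\qquad \tau=\tau_0+y^2.
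$$

Let $D$ be the square root in (5), chosen with $\operatorname{Re}D\ge0$. Then $\operatorname{Re}\Lambda_+-\sigma=\operatorname{Re}D-\tau$ and $h=\rho^2\eta+\alpha\tau+2iXy$. Expansion gives

$$
(\tau^2-(\operatorname{Re}D)^2)(\tau^2+(\operatorname{Im}D)^2)=\rho^2P(\tau),
$$

where

$$
P(\tau)=(\tau^2+2\alpha\eta\tau+\rho^2\eta^2)\big(\tau^2-4X^2(\tau-\tau_0)\big)-\Gamma^2\tau^2. \tag{A1}
$$

Hence **$M(x,G)\le\sigma$ if and only if $\tau_0\ge0$ and $P\ge0$ on $[\tau_0,\infty)$.**

A transverse wavenumber changes $\tau$ to $\tau_0+y^2+\ell^2$, and replaces $4X^2(\tau-\tau_0)$ in (A1) by the smaller quantity $4X^2y^2$. It therefore cannot increase $M$, as is known for the onset of instability [7].

We also need $P(\tau_0)=\tau_0^2d(x)$, where

$$
d(x)=\rho^{-2}(\sigma-\Lambda_+(x))(\sigma-\Lambda_-(x))=d(0)+4G_ix+(4-2G_r)x^2+x^4,
$$

$$
d(0)=G_r^2+G_i^2-\Gamma^2=\rho^{-2}\sigma(\sigma+2G).
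$$

On the line $x=0$, with $Y=y^2$,

$$
P=Y\Pi+d(0)\tau^2,\qquad \Pi=(Y+2G_r)\tau^2-4(Y+G_r)^2-4G_i^2. \tag{A2}
$$

If $M\le\sigma$, $G>0$ and $X\ne0$, then

$$
\tau_0>X^2. \tag{A3}
$$

Otherwise $2X^2>\tau_0$ and $P(2X^2)<0$.

Finally, $\max_\pm\operatorname{Re}\Lambda_\pm$ is subharmonic in $z$ and tends to $-\infty$ as $|y|\to\infty$, locally uniformly in $x$. So $M$ is convex in $x$. Since $M\ge x^2+2\alpha x-G$, its minimum exists and is continuous in $G$.

### A.2 The optimal weight has one pair of contacts

Call a point where $\operatorname{Re}\Lambda=M$ a *contact*, and call $\operatorname{Re}\Lambda'$ its *slope*. A contact is *real* if $y=0$ and *interior* otherwise. At a minimizer of $M$, the slopes cannot be all positive or all negative.

**Lemma 3.** *Let $G>0$ and $\sigma=\sigma(G)\ge0$. Let $x$ be a minimizer with $xG_i\ge0$. Then there is no real contact, and $P$ has exactly one zero in $(\tau_0,\infty)$, of multiplicity two.*

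*Proof.* The symmetry $(\alpha,\beta,z)\to(-\alpha,-\beta,-z)$ lets us assume $x,G_i\ge0$. We have $G_r>0$ and $d(0)\ge0$, and $d(0),G_i$ do not both vanish.

*Step 1. A real contact is never the only contact.* Suppose it is. If $\tau_0>0$, then $\Lambda_+'(x)=0$ and $\Lambda_+''(x)\ge0$. Thus

$$
d(x)=d'(x)=0,\qquad d''(x)\le0. \tag{A4}
$$

If $\tau_0=0$, (A3) gives $X=0$. Then $h(z)=h(x)-\alpha(z-x)^2$, and both branches are analytic at $x$. If $D(x)\ne0$, both have slope $2(x+\alpha)>0$, which is impossible. If $D(x)=0$, minimality gives $\rho^2d''=2\Lambda_+'\Lambda_-'\le0$, and (A4) holds again.

Since $d''$ increases on $[0,\infty)$, (A4) makes $d$ strictly increasing on $[0,x]$. Then $d(0)\ge0$ forces $x=d(0)=G_i=0$, which is excluded.

*Step 2. The case $\alpha\eta\ge0$.* If $X=0$, then $P/\tau^2$ is increasing for $\tau>0$. There is no interior contact, contradicting Step 1. So $X\neq0$.

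The roots of $P$ sum to $4X^2-2\alpha\eta<4\tau_0$. Interior zeros have even multiplicity, so there is at most one, and it is double.

Suppose there is also a real contact. Then $\eta\ne0$, since otherwise $x=G_i=d(0)=0$. The product of the roots is positive, so all four are positive. But their reciprocals sum to

$$
\frac1{\tau_0}-\frac{2\alpha}{\rho^2\eta}\le\frac1{\tau_0},
$$

which is impossible when one root equals $\tau_0$.

*Step 3. The case $\alpha=-a<0<\eta$.* At an interior contact, $P=\partial_\tau P=0$ gives $\partial_xP=4(\tau^2+2\alpha\eta\tau+\rho^2\eta^2)E$, where

$$
E=\frac{\tau(\tau-2X^2)}\eta-2aXy^2+2X^2(a-x).
$$

The slope has the sign of $-E$. Three configurations must be excluded.

**(a) A real contact with $x>0$.** The equation $d(x)=0$ gives $2G_r-4\ge x^2+4G_i/x$. Hence $G_r>2$, and $(2G_r-4)^3\ge108G_i^2$ by the arithmetic-geometric mean inequality. On the line $x=0$ we have $\tau\ge Y+G_r$, so

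$$
\Pi\ge(2G_r-4)G_r^2-4G_i^2>0.
$$

By (A2), $0$ is then a minimizer whose only contact is real. This contradicts Step 1.

**(b) A real contact with $x=0$.** Here $\sigma=0$. The real slope is negative because $d'(0)>0$. Put $b=aG_i$. An interior contact is a double zero of

$$
\Pi=(\tau+G-2b)\tau^2-4(\tau-b)^2-4G_i^2.
$$

The equations $\Pi'=\Pi=0$ give

$$
Y=\tfrac52\tau-4+\frac{2b(2-\tau)}\tau,\qquad \tau^3=8b(\tau-b)-8G_i^2.
$$

The second implies $b<\tau<2$. If $\tau\ge4b$, it also implies $\tau<3/2$, and then $Y\le2\tau-3<0$. Therefore $\tau<4b$, and

$$
\eta E=\frac{(\tau-b)(4b-\tau)(2-\tau)}\tau>0.
$$

All slopes are negative, a contradiction.

**(c) $P=(\tau^2-e_1\tau+e_2)^2$, with both roots above $\tau_0$.** Comparing coefficients gives

$$
e_1=2X^2+a\eta,\qquad e_2=2X\rho\eta\sqrt{\tau_0},\qquad (2X\sqrt{\tau_0}-\rho\eta)(\rho X-a\sqrt{\tau_0})=0.
$$

If the first factor vanishes, (A3) gives $e_1<4X\sqrt{\tau_0}=2\sqrt{e_2}$, so the roots are not real. Hence $\tau_0=X^2(1+\varepsilon)$ with $\varepsilon=a^{-2}$. The coefficient of $\tau^2$ then gives $\Gamma^2=(2X^2/a-\eta)^2$.

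Write

$$
a\eta=X^2(1-\nu),\qquad \tau=X^2(1+\xi),\qquad \delta=ax/X\in[0,1),\qquad p=\delta(1-\delta).
$$

The quadratic becomes $X^4\psi(\xi)$, where

$$
\psi(\xi)=2\varepsilon(1-\nu)-(1-\xi)(\xi+\nu).
$$

Since $\psi(\varepsilon)=(1+\varepsilon)(\varepsilon-\nu)>0$, we have $\nu<\varepsilon$. At either root,

$$
E=aX^2(1-\xi/\xi_0),\qquad \xi_0=\frac{1-\delta}{1+\delta}.
$$

Minimality places $\xi_0$ between the roots, so $\xi_0>\varepsilon$ and $\psi(\xi_0)\le0$. Moreover,

$$
g:=\frac{G_r}{X^2}=\nu+\varepsilon(1+\delta^2)>0,\qquad \frac{d(0)}{X^4}=g^2-4\varepsilon(1-p)(\nu+p).
$$

We show that $d(0)<0$, which is a contradiction.

If $\nu\le0$, then $\psi(\xi_0)\le0$ gives $p\ge\varepsilon(1+\delta)^2$. Thus $\nu+p\ge g$. Also $g<2\varepsilon<4\varepsilon(1-p)$, so $d(0)<0$.

If $0<\nu<\varepsilon$, note that $\psi(\xi_0)$ decreases with $\nu$. Evaluating it at $\nu=\varepsilon$ gives $(\xi_0-\varepsilon)(1-\xi_0-2\varepsilon)>0$. Therefore $\varepsilon(1+\delta)<\min(\delta,1-\delta)$, and

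$$
p>\varepsilon m,\qquad m=(1+\delta)\max(\delta,1-\delta).
$$

Since $2m\ge1+\delta^2$, the ratio $g^2/(\nu+\varepsilon m)$ increases with $\nu\geq0$. It therefore suffices to check

$$
(2+\delta^2)^2\le4(1-p)(1+m).
$$

For $\delta\le\frac12$, the left side is at most $81/16$ and the right side is at least $21/4$. For $\delta\ge\frac12$, the right side equals $4(1+\delta^2+\delta^4)$. ∎

### A.3 The saddle crosses in one direction only

The contact of Lemma 3 is a nondegenerate maximum in $y$ with zero slope. Thus $\Lambda'=0$ and $\operatorname{Re}\Lambda''>0$.

The saddle equation is $(z+\alpha)D=(1-\alpha z)h$. Together with $D^2+h^2=\rho^2\Gamma^2$, it gives (6)–(7) and the parametrization

$$
z=\tan\vartheta,\qquad D=\Gamma(\cos\vartheta-\alpha\sin\vartheta),\qquad h=\Gamma(\sin\vartheta+\alpha\cos\vartheta).
$$

Let $c=\cos\operatorname{Re}\vartheta$, $s=\sin\operatorname{Re}\vartheta$ and $\epsilon=\sinh^2\operatorname{Im}\vartheta>0$. Put $K=1+\epsilon$, $N=\epsilon+c^2$ and $j=c-\alpha s$. Real and imaginary parts give

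$$
x=\frac{sc}N,\qquad y^2=\frac{K\epsilon}{N^2},\qquad NX=\epsilon+cj,\qquad \Gamma=\frac{2X\sqrt K}{Nj},
$$

$$
\tau=\Gamma j\sqrt K,\qquad \eta=\Gamma s\sqrt K,\qquad G_r-x^2+y^2=\Gamma c\sqrt K.
$$

In particular $j>0$.

In the setting of Lemma 3 we also have $c>0$. Indeed, $x,\eta\ge0$ give $s\ge0$ and $sc\ge0$. Then $c<0$ would give $s=0$ and $j<0$, while $c=0$ would give $G_r=-y^2<0$.

For any such saddle with $c>0$, set

$$
n=\frac{cj}{\epsilon+cj}\in(0,1),\qquad W=n(K\epsilon-s^2c^2).
$$

Then

$$
(\Gamma,G_r,G_i)=\frac1{nN^2}\Big(2c\sqrt K,\ \ 2Kc^2-W,\ \ 2sc(K-nN)\Big). \tag{A5}
$$

Thus $x$ and $G_i$ have the same sign. Also $d(0)$ is a positive multiple of

$$
Q=4\epsilon-4n(K\epsilon+s^2c^2+2s^2\epsilon)+\frac{4n^2s^2N^2}K+\frac{W^2}{Kc^2}. \tag{A6}
$$

At threshold $Q=0$, which is a quadratic equation for $n$. Every point of the threshold surface is then given by (A5) and

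$$
\alpha=\frac{c^2-n\epsilon/(1-n)}{sc},\qquad G_a=G_r-\alpha G_i,\qquad \beta=\frac{G_i+\alpha G_r}{G_a}.
$$

**Lemma 4.** *At such a saddle with $c>0$ and $\sigma=0$, we have $\operatorname{Re}\partial_G\Lambda<0$.*

*Proof.* Before rescaling, the dispersion relation is homogeneous of degree two in $(kz,k,k\sqrt G)$. Euler's identity at a saddle gives

$$
G\,\partial_G\Lambda=\Lambda+\frac{\rho^2z^2}{1-\alpha z}.
$$

At $\sigma=0$, its real part has the sign of

$$
X|z|^2-2y^2=\frac{\epsilon m}{N^2(1-n)},\qquad m:=2nK-K-c^2.
$$

Suppose $m\ge0$, so that $n>\frac12$. We show that $Q<0$, contradicting $d(0)=0$. Using $N^2\le K(\epsilon+c^4)$ and $4n(2-n)\ge3$ in (A6),

$$
Q\le-2\epsilon(\epsilon+m)-s^2\epsilon-4ns^4c^2+\frac{W^2}{Kc^2}. \tag{A7}
$$

If $W\le0$, the last term is at most $ns^4c^2$, and $Q<0$.

If $W>0$, then $G_r>0$ gives $W<2Kc^2$. The last term is therefore less than

$$
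2W=\epsilon(K+m+c^2)-2ns^2c^2.
$$

Hence $Q<\epsilon(2c^2-\epsilon-m)-s^2c^2$. This proves $Q<0$ if $\epsilon+m\ge2c^2$. It also does so if $c^2\le\frac12$, because $\epsilon(2c^2-\epsilon)\le c^4$.

In the remaining case $1\le(K+m)/c^2<4$, so $(K+m+c^2)^2<8(K+m)c^2$. Then

$$
\frac{W^2}{Kc^2}<\frac{2\epsilon^2(K+m)}K\le2\epsilon(\epsilon+m),
$$

and (A7) again gives $Q<0$. ∎

### A.4 Proof of Theorem 1

Call $G$ *regular* if the following hold at a minimizer:

- The only contacts are one conjugate pair of non-real saddles.
- At these saddles $\operatorname{Re}\Lambda''>0$, $\tau>0$ and $G_r-x^2+y^2>0$.

At a regular value, $\partial_x^2M=|\Lambda''|^2/\operatorname{Re}\Lambda''>0$, so convexity makes the minimizer unique. Regularity is an open condition, by the implicit function theorem and convexity. For regular $G>0$, (A5) gives $xG_i\ge0$.

At $G=0$ the branches are $(1\pm i\alpha)(z^2\mp2iz)$, and $M=1+\rho^2x^2$. So $G=0$ is regular, with $z_*=i$ and $\sigma=1$.

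For large $G$, (A2) at level zero has $\Pi>0$. The only contact on $x=0$ is then $z=0$, with slope $-2(\beta-\alpha)<0$. Hence $\sigma(G)<0$. Let $G_a$ be the first zero of $\sigma$.

A limit of regular values in $(0,G_a]$ has a minimizer with $xG_i\ge0$. By Lemma 3 and Section A.3, the limit is regular. Thus all of $[0,G_a]$ is regular.

At $G_a$ we have $G_i>0$, so $x_*>0$. Lemma 4 gives $\sigma'(G_a)<0$. Inequality (A3) gives $G_a>1+\rho^2x_*^2$.

Suppose that $\sigma$ has a next zero $G'>G_a$. On $(G_a,G')$, the minimizers form an interval that avoids $x=0$, because $M(0,G)\ge\Lambda_+(0)=0$. By continuity they remain positive. At $G'$ there is therefore a minimizer $x\ge0$, and $G_i>0$.

Lemmas 3 and 4 now show that $G'$ is regular and that $\sigma'(G')<0$. This is impossible, since $\sigma<0$ just below $G'$. ∎
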